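\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\ddbar}{i\partial\bar\partial}
\newcommand{\dbar}{\bar\partial}
\newcommand{\D}{\mathbb D}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{Diam}
\DeclareMathOperator{\ric}{Ric}

\begin{document}

\title[Geometric estimates by slicing]{Geometric estimates for complex Monge-Amp\`ere equations by slicing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the gradient, Ricci curvature and diameter estimates of Fu, Guo and Song for complex Monge-Amp\`ere equations. The diameter bound and Ko\l odziej's $L^\infty$-estimate both follow from one volume inequality, which is proved by applying the Sobolev inequality of the unit disc to one coordinate at a time. The proof needs no auxiliary equation, pluripotential theory or comparison geometry.
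\end{abstract}

\maketitle

\section{Introduction}

Since Yau's proof of the Calabi conjecture \cite{Y1}, canonical K\"ahler metrics have been constructed through a priori estimates for their potentials. To study degenerations of such metrics, one also needs to know what the volume form says about distances.

Let $(X,\theta)$ be a compact connected K\"ahler manifold of complex dimension $n$, and let $\Omega$ be a smooth volume form with $\int_X\Omega=\int_X\theta^n$. We are concerned with smooth solutions of
\begin{equation}\label{cma}
(\theta+\ddbar\varphi)^n=e^{\lambda\varphi}\Omega,\qquad \omega=\theta+\ddbar\varphi>0,
\end{equation}
where $\lambda\in\{0,1\}$. Ko\l odziej \cite{K} showed that an $L^p$ bound on the density, for any $p>1$, controls the oscillation of $\varphi$. Fu, Guo and Song added a lower bound for $\ric(\Omega)=-\ddbar\log\Omega$ and obtained the following estimates for the metric $g$ associated to $\omega$.

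\begin{theorem}[{\cite[Theorem 1.1]{FGS}}]\label{main}
Suppose that $p>1$, $K>0$, $A\ge0$ and
\begin{equation}\label{assump}
\int_X\Big(\frac{\Omega}{\theta^n}\Big)^p\theta^n\le K,\qquad \ric(\Omega)\ge-A\theta.
\end{equation}
Then there exists $C=C(X,\theta,p,K,A)>0$ such that every solution of \eqref{cma} satisfies
\begin{enumerate}
\item $\|\varphi-\sup_X\varphi\|_{L^\infty(X)}+\|\nabla_g\varphi\|_{L^\infty(X,g)}\le C$,
\smallskip
\item $\ric(g)\ge-Cg$,
\smallskip
\item $\diam(X,g)\le C$.
\end{enumerate}
\end{theorem}

The heart of the theorem is the diameter bound. In \cite{FGS} it is proved by solving a second Monge-Amp\`ere equation, applying Ko\l odziej's theorem to both solutions, and comparing them by means of the Laplacian comparison theorem. Guo and Song \cite{GS} gave a local version of this argument. Y.~Li \cite{Li} removed the curvature assumption from (3) by using the H\"older continuity of $\varphi$ \cite{K2}; see also \cite{GGZ}. Guo, Phong, Song and Sturm \cite{GPSS} bounded the diameter for much larger families of metrics through Green's function estimates, which were extended in \cite{GPSS2,GT,Vu}.

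Very recently, Guo, Song and Sturm found short proofs of Ko\l odziej's estimate \cite{GSS1} and of the uniform Sobolev inequality \cite{GSS2}, which in turn bounds the diameter. Both proofs solve an auxiliary Monge-Amp\`ere equation by Yau's theorem. The first also uses the heat kernel of $g$ and the $\alpha$-invariant, and the second takes the $L^\infty$-estimate as an input.

The purpose of this paper is to prove Theorem \ref{main} without any of these tools. They are all replaced by the following proposition, where $\vol_\theta(E)=\int_E\theta^n$.

\begin{prop}\label{key}
Let $\omega=\theta+\ddbar\varphi$ be a K\"ahler form, let $u$ be a $1$-Lipschitz function on $(X,g)$, and set
$$E=\Big\{\varphi+u<\min_X(\varphi+u)+1\Big\}.$$
If $\int_E(\omega^n/\theta^n)^p\,\theta^n\le L$ for some $p>1$, then $\vol_\theta(E)\ge c$ for a constant $c=c(X,\theta,p,L)>0$.
\end{prop}

The choice $u=0$ gives the $L^\infty$-estimate, and the choice $u=d_g(x,\cdot)$ gives the diameter bound. Neither bound depends on $A$. The only analytic input for Proposition \ref{key} is the Sobolev inequality on the unit disc. The point is that, because $\omega$ is closed, the square root of a fibre integral $\int h^2\omega^{j-1}$ over parallel hyperplanes has Dirichlet energy at most $\int i\partial h\wedge\dbar h\wedge\omega^{j-1}$. This allows an induction on the dimension in which no equation has to be solved.

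Several ideas are borrowed. Induction on the dimension through fibre integrals was used for Moser-Trudinger inequalities by Berman and Berndtsson \cite{BB} and by Wang, Wang and Zhou \cite{WWZ1}; see also \cite{DMV} for functions with $i\partial u\wedge\dbar u\le\omega$. In \cite{WWZ1} the induction passes through a parabolic Monge-Amp\`ere equation, and the resulting inequality is applied to the $L^\infty$-estimate in \cite{WWZ2}. The localization at a minimum point follows B\l ocki \cite{B}, the iteration is De Giorgi's, and the inequality $i\partial u\wedge\dbar u\le\omega$ for distance functions is the starting point of \cite{Li}. The packing of balls in Lemma \ref{diam} and the Schwarz lemma in Lemma \ref{schwarz} are as in \cite{FGS}. The test function in Lemma \ref{grad} is a variant of one in \cite[Section 4]{GS}.

We remark that our argument is for a fixed K\"ahler class. It does not address the collapsing families that are also treated in \cite{FGS,GPSS,GSS2}.

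\section{Proof of Theorem \ref{main}}

In this section we deduce Theorem \ref{main} from Proposition \ref{key}, whose proof in Section \ref{slicing} is independent of what is done here. We write $g=\omega(\cdot,J\cdot)$, $\Delta f=\tr_\omega(\ddbar f)$ and $|\nabla f|^2=\tr_\omega(i\partial f\wedge\dbar f)$.

If $\lambda=1$, then $\int_Xe^\varphi\Omega=\int_X\Omega$, so $\varphi$ vanishes somewhere. If $\lambda=0$, we add a constant to $\varphi$ to arrange the same. In both cases
\begin{equation}\label{norm}
\min_X\varphi\le0\le\max_X\varphi .
\end{equation}

\begin{lemma}\label{c0}
There exists $C=C(X,\theta,p,K)>0$ such that $\|\varphi\|_{L^\infty(X)}\le\osc_X\varphi\le C$.
\end{lemma}

\begin{proof}
Take $u=0$ in Proposition \ref{key}. By \eqref{norm} we have $\varphi<1$ on $E$, so the hypothesis holds with $L=e^pK$, and $\vol_\theta(E)\ge c$. Since $\tr_\theta(\ddbar\varphi)>-n$, Green's formula for the fixed metric $\theta$ gives $\int_X(\max_X\varphi-\varphi)\,\theta^n\le C(X,\theta)$. The integrand is nonnegative, and it exceeds $\osc_X\varphi-1$ on $E$. Hence $\osc_X\varphi\le1+C(X,\theta)/c$.
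\end{proof}

\begin{lemma}\label{diam}
There exists $C=C(X,\theta,p,K)>0$ such that $\diam(X,g)\le C$.
\end{lemma}

\begin{proof}
Let $R=\osc_X\varphi+1$. Given $x\in X$, take $u=d_g(x,\cdot)$ in Proposition \ref{key}; the hypothesis holds with $L=e^{pR}K$. Every $y\in E$ satisfies $\varphi(y)+d_g(x,y)<\varphi(x)+1$, so $E\subset B_g(x,R)$. By Lemma \ref{c0}, it follows that
$$\vol_\theta\big(B_g(x,R)\big)\ge c=c(X,\theta,p,K)>0\quad\text{for all }x\in X.$$
A minimal geodesic of length $D$ passes through the centres of more than $D/(2R)$ disjoint open balls of radius $R$. Therefore $D\le2R\vol_\theta(X)/c$.
\end{proof}

The two remaining lemmas follow from the maximum principle. Let $\tau=\tr_\omega\theta$, so that $\Delta\varphi=n-\tau$ and $\theta\le\tau\omega$.

\begin{lemma}\label{schwarz}
There exists $C_1=C_1(X,\theta,p,K,A)>0$ such that $\tau\le C_1$ and $\ric(g)\ge-(1+AC_1)g$.
\end{lemma}

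\begin{proof}
By \eqref{cma} and \eqref{assump},
\begin{equation}\label{ric}
\ric(\omega)=\ric(\Omega)-\lambda\omega+\lambda\theta\ge-\omega-A\theta .
\end{equation}
Let $R_{k\bar l}$ be the Ricci tensor of $g$, let $R^\theta$ be the curvature tensor of $\theta$, and let $B\ge0$ be an upper bound for the bisectional curvature of $\theta$. The Chern-Lu inequality \cite{Lu,Y2} and \eqref{ric} give
\begin{equation}\label{cl}
\Delta\log\tau\ge\frac1\tau\Big(g^{i\bar l}g^{k\bar j}R_{k\bar l}\,\theta_{i\bar j}-g^{i\bar j}g^{k\bar l}R^\theta_{i\bar jk\bar l}\Big)\ge-1-(A+B)\tau .
\end{equation}
With $b=A+B+1$, we get $\Delta(\log\tau-b\varphi)\ge\tau-1-bn$. Thus $\tau\le1+bn$ at a maximum point of $\log\tau-b\varphi$, and $\tau\le(1+bn)e^{b\osc_X\varphi}$ on $X$. The lemma now follows from Lemma \ref{c0} and \eqref{ric}.
\end{proof}

\begin{lemma}\label{grad}
There exists $C=C(X,\theta,p,K,A)>0$ such that $\sup_X|\nabla\varphi|\le C$.
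\end{lemma}

\begin{proof}
Let $C_2=2+AC_1$. Bochner's formula, \eqref{cl}, and Lemmas \ref{c0} and \ref{schwarz} give
\begin{align*}
\Delta|\nabla\varphi|^2&\ge\ric(\nabla\varphi,\bar\nabla\varphi)-2|\nabla\tau||\nabla\varphi|\ge-C_2|\nabla\varphi|^2-|\nabla\tau|^2,\\
\Delta\tau&=\tau^{-1}|\nabla\tau|^2+\tau\Delta\log\tau\ge C_1^{-1}|\nabla\tau|^2-C,\\
\Delta\varphi^2&=2|\nabla\varphi|^2+2\varphi(n-\tau)\ge2|\nabla\varphi|^2-C .
\end{align*}
Hence $H=|\nabla\varphi|^2+C_1\tau+C_2\varphi^2$ satisfies $\Delta H\ge C_2|\nabla\varphi|^2-C$. At a maximum point of $H$ all three of its terms are therefore bounded, and so $|\nabla\varphi|^2\le H\le C$ on $X$.
\end{proof}

Lemmas \ref{c0}--\ref{grad} together prove Theorem \ref{main}.

\section{Proof of Proposition \ref{key}}\label{slicing}

Let $\D\subset\mathbb C$ be the unit disc. We denote Lebesgue measure by $dV$, and the Lebesgue measure of a set $U$ by $|U|$. We will use the Sobolev embedding $W^{1,2}_0(\D)\subset L^{2r}(\D)$ in the form
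\begin{equation}\label{sob}
\|f^2\|_{L^r(\D)}\le S_r\int_\D i\partial f\wedge\dbar f,\qquad f\in C_c^\infty(\D,\mathbb R),\quad1\le r<\infty .
\end{equation}
The first lemma extends \eqref{sob} to fibre integrals, with the same constant.

\begin{lemma}\label{fibre}
Let $\omega$ be a K\"ahler form on $\D^j$, $j\ge1$, and let $h$ be a real Lipschitz function with compact support in $\D^j$. For $\zeta\in\D$ set $m(\zeta)=\int_{\D^{j-1}\times\{\zeta\}}h^2\omega^{j-1}$. Then for $1\le r<\infty$,
$$\|m\|_{L^r(\D)}\le S_r\,\mathcal E,\qquad\text{where }\ \mathcal E=\int_{\D^j}i\partial h\wedge\dbar h\wedge\omega^{j-1}.$$
\end{lemma}

\begin{proof}
Mollifications of $h$ converge to $h$ uniformly and in $W^{1,2}$, so we may assume that $h$ is smooth. Then $m\in C_c^\infty(\D)$. Fix $\delta>0$ and let $\xi=\log(m+\delta)$, which we also view as a function of the last coordinate on $\D^j$. By Stokes' theorem on $\D$, Fubini's theorem, and Stokes' theorem on $\D^j$ with $d\omega=0$,
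\begin{align*}
M:=\int_\D\frac{i\partial m\wedge\dbar m}{m+\delta}=-\int_\D m\,\ddbar\xi
&=-\int_{\D^j}h^2\,\ddbar\xi\wedge\omega^{j-1}\\
&=2\int_{\D^j}h\,i\partial h\wedge\dbar\xi\wedge\omega^{j-1}.
\end{align*}
The Cauchy-Schwarz inequality and Fubini's theorem then give
$$M^2\le4\mathcal E\int_{\D^j}h^2\,i\partial\xi\wedge\dbar\xi\wedge\omega^{j-1}=4\mathcal E\int_\D m\,i\partial\xi\wedge\dbar\xi\le4\mathcal EM .$$
So $f=\sqrt{m+\delta}-\sqrt\delta\in C_c^\infty(\D)$ satisfies $\int_\D i\partial f\wedge\dbar f=M/4\le\mathcal E$. Apply \eqref{sob} and let $\delta\to0$.
\end{proof}

\begin{lemma}\label{volume}
Let $\omega=\ddbar\psi$ be a K\"ahler form on $\D^n$, and let $u$ be $1$-Lipschitz with respect to $\omega$. Suppose that $w=\max(-\psi-u,0)$ has compact support in $\D^n$ and that $w\le1$. Then for $1\le r<\infty$ there exists $C=C(n,r)>0$ such that
$$\int_{\D^n}w^{2nr}\,dV\le C\Big(\int_{\{w>0\}}\omega^n\Big)^r .$$
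\end{lemma}

\begin{proof}
For $0\le j\le n$ and $t\in\D^{n-j}$, define
$$I_j(t)=\int_{(\D^j\times\{t\})\cap\{w>0\}}w^{2(n-j)}\,\omega^j .$$
Thus $I_0$ is the function $w^{2n}$, and $I_n$ is the number $\int_{\{w>0\}}\omega^n$. It suffices to show that
\begin{equation}\label{step}
\int_\D I_{j-1}(\zeta,t)^r\,dV(\zeta)\le C\,I_j(t)^r\qquad\text{for }1\le j\le n,\ t\in\D^{n-j},
\end{equation}
since the lemma follows by integrating \eqref{step} in $t$ and combining the $n$ inequalities.

Fix $j$ and $t$, and put $k=2(n-j)$. We work on the slice $\D^j\times\{t\}$, and all integrals below are over the part of it where $w>0$. There $\psi=-w-u$. The restriction of $u$ to the slice is $1$-Lipschitz for the induced metric, so $i\partial u\wedge\dbar u\le\omega$ almost everywhere on the slice. Let
$$Q=\int w^k\,i\partial w\wedge\dbar w\wedge\omega^{j-1}<\infty .$$
We use $w\le1$, Stokes' theorem for the compactly supported Lipschitz function $w^{k+1}$, and the Cauchy-Schwarz inequality, to obtain
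\begin{align*}
I_j(t)&\ge\frac1{k+1}\int w^{k+1}\,\ddbar\psi\wedge\omega^{j-1}\\
&=\int w^k\,i\partial w\wedge(\dbar w+\dbar u)\wedge\omega^{j-1}
\ \ge\ Q-\sqrt{Q\,I_j(t)}\ \ge\ \frac{Q-I_j(t)}2 .
\end{align*}
Hence $Q\le3I_j(t)$. Now apply Lemma \ref{fibre} on the slice to $h=w^{n-j+1}$. For this function $m(\zeta)=I_{j-1}(\zeta,t)$ and $\mathcal E=(n-j+1)^2Q\le3n^2I_j(t)$, which proves \eqref{step}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
There are constants $\epsilon\in(0,1)$ and $\Lambda\ge1$, depending only on $(X,\theta)$, such that each point of $X$ is the centre of a coordinate polydisc $\D^n$ on which
$$\theta=\ddbar\rho,\qquad\rho(0)=0,\qquad\rho\ge\epsilon|z|^2,\qquad\Lambda^{-1}dV\le\theta^n\le\Lambda\,dV .$$
To see this, cover $X$ by finitely many charts with local potentials, subtract from the potential the pluriharmonic part of its second order Taylor polynomial at the given point, and rescale a polydisc of fixed small radius.

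Choose such a polydisc centred at a minimum point of $\varphi+u$, and set
$$v=\rho+\varphi+u-\min_X(\varphi+u),\qquad U_s=\{z\in\D^n:v(z)<s\},\qquad0<s\le s_0:=\epsilon/2 .$$
Then $v(0)=0$ and $v\ge\rho\ge\epsilon|z|^2$, so $U_s\subset E\cap\{|z|^2<1/2\}$. Therefore Lemma \ref{volume} applies to $w=\max(s-v,0)$, with $\psi=v-u-s$. Let $q=p/(p-1)$, $r=2q$ and $N=2nr$. Since $w>s/2$ on $U_{s/2}$, Lemma \ref{volume} and H\"older's inequality give
$$(s/2)^N|U_{s/2}|\le\int_{\D^n}w^N\,dV\le C\Big(\int_{U_s}\omega^n\Big)^{2q}\le CL^{2q/p}\Lambda^2\,|U_s|^2 .$$
In terms of $a(s)=s^{-N}|U_s|$, this says that
$$a(s/2)\le C_0\,a(s)^2\qquad\text{for }0<s\le s_0,$$
where $C_0=C_0(X,\theta,p,L)>0$.

Suppose that $a(s_0)\le1/C_0$. Then $a(2^{-l}s_0)\le1/C_0$ for all $l\ge0$, by induction. On the other hand, $v$ is Lipschitz near the origin and vanishes there, so $U_s$ contains a Euclidean ball of radius proportional to $s$. The factor of proportionality may depend on $\varphi$ and $u$, but since $N>2n$ we still have $a(s)\to\infty$ as $s\to0$. This is a contradiction. We conclude that $a(s_0)>1/C_0$, and so
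\[
\vol_\theta(E)\ge\Lambda^{-1}|U_{s_0}|\ge\frac{s_0^N}{\Lambda C_0}.\qedhere
\]
\end{proof}

\end{document}
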